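# A short proof that inverse scattering solves the Novikov–Veselov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perry proved that inverse scattering gives global solutions of the zero-energy Novikov–Veselov equation for data of conductivity type. We give a short, self-contained proof, under weaker hypotheses than his. The only harmonic analysis used is Plancherel's theorem, the Hardy–Littlewood–Sobolev inequality and the maximal theorem. All required properties of the scattering transform are proved here, and the modified Novikov–Veselov equation is not used.

## 1. Introduction

### The theorem

Identify $\mathbb R^2$ with $\mathbb C$. Integrals are taken with respect to area. Put
$$e_k(z)=e_z(k)=e^{\bar k\bar z-kz},\qquad \omega_t(k)=e^{t(k^3-\bar k^3)}.$$
Both functions have modulus one. Let $L^{2,n}=\{f:(1+|\cdot|)^nf\in L^2\}$ and $H^{m,n}=H^m\cap L^{2,n}$. Let $\Pi=\partial\bar\partial^{-1}$ be the Beurling transform. The Novikov–Veselov equation for a real function $q$ is
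$$\partial_tq+\partial^3q+\bar\partial^3q=\tfrac34\,\partial(q\,\Pi q)+\tfrac34\,\bar\partial(q\,\overline{\Pi q}).\tag{NV}$$

For a Schwartz function $v$, the Davey–Stewartson scattering transform $\mathcal Sv$ is defined by
$$\bar\partial\mu_1=e_kv\,\overline{\mu_2},\qquad \bar\partial\mu_2=e_kv\,\overline{\mu_1},\qquad (\mu_1,\mu_2)\to(1,0)\ \text{ as }z\to\infty,\tag{1}$$
$$\overline{\mathcal Sv(k)}=\frac1\pi\int e_kv\,\overline{\mu_1}\,dz.\tag{2}$$
In §3 we construct $\mathcal S$ as a continuous odd map on all of $L^2$. The direct and inverse maps of Perry [P1] are $\mathcal Ru=-2\overline{\mathcal S(u/2)}$ and $\mathcal Ir=-2\mathcal S(\bar r/2)$. His solution formula is therefore
$$u(t)=\mathcal I\big(e^{t(\bar k^3-k^3)}\mathcal Ru_0\big)=2\,\mathcal S\big(\omega_t\,\mathcal S(u_0/2)\big),\qquad q=2\partial u+|u|^2.\tag{3}$$

**Theorem 1.** *Let $u_0\in H^1$ with $\partial u_0$ real, and define $u,q$ by (3). Then $u\in C(\mathbb R;H^1)$, and $\partial u(t)$ is real for all $t$. The function $q\in C(\mathbb R;L^2)$ solves (NV) in the sense of distributions, with $q(0)=2\partial u_0+|u_0|^2$. If $u_0\in H^n$ for all $n$, in particular if $u_0$ is a Schwartz function, then $q$ is a smooth classical solution.*

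This contains Perry's main theorem [P1, Theorem 1.6], which assumes in addition that $u_0\in H^{2,1}\cap L^1$ and $\int u_0=0$. In §7 we deduce his Theorem 1.7, which answers the question of Lassas, Mueller, Siltanen and Stahel [LMSS].

We use the numbering of the arXiv version of [P1] and correct two misprints in it. The phase in Theorem 1.6 is printed as quadratic, although it is cubic in the proof. The nonlinearity of (NV) is printed with the opposite sign, which gives the equation for $-q$. Our sign agrees with [MP, NPT].

### Earlier proofs

* **Perry [P1]** starts from the scattering theory on $H^{1,1}$ developed in [P2], and refines it by multilinear estimates. He derives the modified equation (mNV) by a long expansion, later corrected in [P3]. He propagates the reality of $\partial u$ by a pseudodifferential energy estimate, and then applies Bogdanov's Miura map [B].
* **Music and Perry [MP]** give a more direct proof, which also treats subcritical potentials. It rests on Nachman's and Music's theory of the Schrödinger scattering transform. It requires five derivatives of $q(0)$, so it does not cover all of Perry's data.
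* **Nachman, Perry and Tataru [NPT]** have the strongest results: global well-posedness of mNV in $L^2$, and of (NV) on the range of the Miura map. They use $U^2$–$V^2$ dispersive estimates, the derivation of mNV just mentioned, and the theorem of Nachman, Regev and Tataru [NRT] that $\mathcal S$ is a diffeomorphism of $L^2$. The proof in [NRT] uses concentration compactness.

### What is new

The contribution is the proof. Three observations make it short.

1. The resolvent bound may be allowed to depend on the function $|v|$, rather than only on $\|v\|_2$. Such a bound takes a few lines, and it already makes $\mathcal S$ smooth on $L^2$. No concentration compactness or multilinear expansion is needed.
2. The map $\mathcal S$ turns translations into modulations. So the Sobolev mapping properties follow from the chain rule.
3. Reality of $\partial u_0$ gives a real-linear symmetry of the scattering data. We can therefore approximate by symmetric, compactly supported scattering data. For these, (NV) follows from two Laurent coefficients and one commutator.

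Several ingredients are known, and we reprove them. Lemma 2 is a form of the Bers–Vekua similarity principle [V], with a splitting of the kind used for uniqueness in [NRT]. Lemma 3 and its use by duality come from [NRT, §2]. The identities (8) are classical [BC]. The conclusions of Propositions 5 and 6 are known; see [NRT, NPT] and also [BOP]. Section 5 uses the $\bar\partial$-dressing method and Manakov's operator identity [M]. Its reality argument adapts an idea of Grinevich and Manakov [GM], used at zero energy in [MP].

We do not prove the uniqueness statements or the uniform bounds of [NRT, NPT].

### Standard facts

Let $Pg(z)=\frac1\pi\int\frac{g(w)}{z-w}\,dw$. The Hardy–Littlewood–Sobolev inequality gives $\|Pg\|_4\le C_0\|g\|_{4/3}$.

An entire function in $L^\infty+L^p$, with $1\le p<\infty$, is bounded by the mean value property, and hence constant. Consequently,
$$\text{for } f\in L^4 \text{ and } g\in L^{4/3},\qquad \bar\partial f=g\iff f=Pg.\tag{4}$$

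The Fourier transform $\hat f(k)=\frac1\pi\int e_kf$ is unitary on $L^2$. The operators $P$ and $\Pi$ have multipliers $-1/\bar k$ and $-k/\bar k$. Thus $\Pi$ is unitary, and $\partial P=\Pi$ on $L^{4/3}\cap L^2$.

The Hardy–Littlewood maximal operator $M$ is bounded on $L^2$. If $K\ge0$ is radial and decreasing, then $K*|f|\le\|K\|_1Mf$.

Linearity and smoothness of maps between Banach spaces are understood over $\mathbb R$.

## 2. Two estimates

For $a\in L^2$, put $T_af=P(a\bar f)$. This operator has norm at most $C_0\|a\|_2$ on $L^4$.

**Lemma 2.** *For each $v\in L^2$ there is a constant $C_v$ such that, whenever $|a|\le|v|$,*
$$\|f\|_4\le C_v\|f-T_af\|_4\qquad(f\in L^4).\tag{5}$$
*Moreover, $I-T_a$ is invertible, and the only $L^4$ solution of $\bar\partial f=a\bar f$ is zero.*

*Proof.* Choose a bounded set $E$ on which $v$ is bounded, such that $C_0\|v1_{E^c}\|_2\le\frac12$. Write $f=g+h$ with $h=T_af$. Put $b=a\bar h/h$, with $b=0$ where $h=0$. Then $|b|\le|v|$ and
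$$\bar\partial h=bh+a\bar g.$$
The function $\phi=P(b1_E)$ satisfies $|\phi|\le N$, where $N$ depends only on $v$ and $E$. Put $F=e^{-\phi}h$. The product rule, justified by mollifying $\phi$, gives
$$\bar\partial F=b1_{E^c}F+e^{-\phi}a\bar g.$$
By (4), $\|F\|_4\le\frac12\|F\|_4+C_0e^N\|v\|_2\|g\|_4$. This proves (5) with $C_v=1+2C_0e^{2N}\|v\|_2$.

The same bound holds for $\lambda a$ with $0\le\lambda\le1$, so $I-T_a$ is invertible by the method of continuity. The last assertion follows from (4). ∎

Let $X=L^4(\mathbb C_z\times\mathbb C_k)$.

**Lemma 3.** *The map $Gf(z,k)=P(e_kf)(z)$ extends from $C_c^\infty$ to a bounded map $L^2\to X$.*

*Proof.* For $\rho>0$, split the kernel of $P$ as
$$\frac1{\pi z}=\frac{e^{-\rho^2|z|^2}}{\pi z}+P\Big(\frac{\rho^2}{\pi}e^{-\rho^2|\cdot|^2}\Big)(z).$$
Convolution with the second term has multiplier $-e^{-|\zeta|^2/\rho^2}/\bar\zeta$. Since $\widehat{e_kf}(\zeta)=\hat f(k+\zeta)$, we obtain
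$$\begin{aligned}|Gf(z,k)|&\le\frac1\pi\int\frac{e^{-\rho^2|w|^2}}{|w|}|f(z-w)|\,dw+\frac1\pi\int\frac{e^{-|\zeta|^2/\rho^2}}{|\zeta|}|\hat f(k+\zeta)|\,d\zeta\\&\le\sqrt\pi\,\big(\rho^{-1}Mf(z)+\rho\,M\hat f(k)\big).\end{aligned}$$
Optimizing in $\rho$ gives $|Gf(z,k)|^2\le4\pi\,Mf(z)\,M\hat f(k)$. Now square and integrate. ∎

Passing to a subsequence in the approximation shows that, for each $f\in L^2$, we have $\bar\partial_zGf=e_kf$ for almost every $k$.

## 3. The scattering transform

### Construction and smoothness

For $v\in L^2$, let $\mathbf T_v$ act on $X$ by applying $T_{e_kv}$ for each $k$. Since $|e_kv|=|v|$, the estimate (5) can be integrated in $k$. The method of continuity then shows that $I\mp\mathbf T_v$ is invertible on $X$. Define
$$\mu_\pm=1\pm(I\mp\mathbf T_v)^{-1}Gv,\qquad \mu_1=\tfrac12(\mu_++\mu_-),\qquad\mu_2=\tfrac12(\mu_+-\mu_-).$$
For almost every $k$ we have $\bar\partial\mu_\pm=\pm e_kv\,\overline{\mu_\pm}$. By Lemma 2, the pair $\mu[v]=(\mu_1,\mu_2)$ is the unique solution in $(1,0)+L^4_z$ of the equations in (1). For Schwartz $v$, this normalization is equivalent to the one in (1), by (4).

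Substitute $\mu_1=1+P(e_kv\,\overline{\mu_2})$ into (2). For $v\in L^2\cap L^{4/3}$, Fubini's theorem gives
$$\mathcal Sv(k)=\overline{\hat v(k)}-\frac1\pi\int (G\bar v)(z,-k)\;e_k(z)v(z)\;\overline{\mu_2(z,k)}\,dz.\tag{6}$$
By Hölder's inequality, the integral has $L^2_k$ norm at most $\|G\bar v\|_X\|v\|_2\|\mu_2\|_X$. We take (6) as the definition of $\mathcal Sv$ for all $v\in L^2$. Replacing $v$ by $-v$ interchanges $\mu_+$ and $\mu_-$, so $\mathcal S$ is odd.

These formulas involve only bounded multilinear maps and inversion of invertible operators. Therefore **the maps $\mathcal S:L^2\to L^2$ and $v\mapsto\mu[v]-(1,0)\in X^2$ are $C^\infty$.**

### Compactly supported coefficients

**Lemma 4.** *Let $a_p(z)$ be smooth in $(p,z)\in\mathbb R^d\times\mathbb C$ and vanish for $|z|\ge R$. The solution $m_p\in1+L^4$ of $\bar\partial m_p=a_p\overline{m_p}$ is smooth in $(p,z)$. For $|z|>R$,*
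$$m_p(z)=1+\sum_{j\ge1}\frac{c_j(p)}{z^j},\qquad c_j(p)=\frac1\pi\int w^{j-1}a_p\overline{m_p}\,dw,$$
*and the series may be differentiated termwise in $p$ and $z$. If $|a_p|$ is independent of $p$, each $c_j$ is bounded.*

*Proof.* The function $m_p-1=(I-T_{a_p})^{-1}Pa_p$ depends smoothly on $p$ in $L^4$. The operator $P$ maps $H^n$ functions supported in $|z|\le R$ continuously into $H^{n+1}_{\rm loc}$. Iterating $m_p=1+P(a_p\overline{m_p})$ therefore gives joint smoothness. Expanding the kernel of $P$ gives the series. The last assertion follows from (5). ∎

In particular, let $v\in C_c^\infty$ and $s=\mathcal Sv$. Then $\mu[v]$ is smooth in $(z,k)$, and
$$\mu_1=1+O(|z|^{-1}),\qquad\mu_2=\overline{s(k)}/z+O(|z|^{-2}).\tag{7}$$
These expansions may be differentiated.

### Inversion and regularity

**Proposition 5.** *For all $v\in L^2$, $\mathcal S(\mathcal Sv)=v$. For $v\in C_c^\infty$ and $s=\mathcal Sv$,*
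$$\bar\partial_k\mu_1=s\mu_2,\qquad(\partial_k+z)\mu_2=\bar s\mu_1.\tag{8}$$

*Proof.* Let $v\in C_c^\infty$. Put $\alpha=\bar\partial_k\mu_1-s\mu_2$ and $\beta=(\partial_k+z)\mu_2-\bar s\mu_1$. Differentiating (1) in $k$ gives
$$\bar\partial\alpha=e_kv\bar\beta,\qquad\bar\partial\beta=e_kv\bar\alpha.$$
By (7), both functions are $O(|z|^{-1})$, so they lie in $L^4_z$. Lemma 2 gives $\alpha\pm\beta=0$, which is (8).

The identities (8) say that $(\mu_1,e_k\overline{\mu_2})$ solves the equations in (1) with variable $k$, parameter $z$ and potential $s$. This pair lies in $(1,0)+X^2$, and hence in $(1,0)+L^4_k$ for almost every $z$. By uniqueness,
$$\mu_1[\mathcal Sv](k,z)=\mu_1[v](z,k),\qquad\mu_2[\mathcal Sv](k,z)=e_k(z)\,\overline{\mu_2[v](z,k)}.$$
By continuity, these identities hold for all $v\in L^2$. Applying them twice gives $\mu[\mathcal S\mathcal Sv]=\mu[v]$.

The second equation in (1) now yields $(\mathcal S\mathcal Sv-v)(z)\,\overline{\mu_1(z,k)}=0$ almost everywhere. For almost every $z$, the function $\mu_1(z,\cdot)\in1+L^4$ is not the zero function. Thus $\mathcal S\mathcal Sv=v$. ∎

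**Proposition 6.** *For every integer $n\ge0$, the maps $\mathcal S:H^n\to L^{2,n}$ and $\mathcal S:L^{2,n}\to H^n$ are well defined and continuous.*

*Proof.* Let $\tau_hv=v(\cdot+h)$. For $v\in C_c^\infty$, uniqueness gives $\mu[\tau_hv]=(\tau_h\mu_1,\overline{e_k(h)}\,\tau_h\mu_2)$. By (7), density and Proposition 5, it follows that
$$\mathcal S(\tau_hv)=e_h\,\mathcal Sv,\qquad\mathcal S(e_hv)=\tau_h\,\mathcal Sv\qquad(v\in L^2).$$

A function $f\in L^2$ belongs to $H^n$ exactly when $h\mapsto\tau_hf$ is $C^n$ into $L^2$. It belongs to $L^{2,n}$ exactly when $h\mapsto e_hf$ is $C^n$ into $L^2$. In each case, the $L^2$ norms of the derivatives of order at most $n$ at $h=0$ give an equivalent norm. Since $\mathcal S$ is smooth on $L^2$, both assertions follow from the chain rule. ∎

*Remark (not needed below).* For integers $m,n\ge1$, bounded subsets of $H^{m,n}$ are precompact in $L^2$. Every derivative of $\mathcal S$ is bounded and Lipschitz on such a set. The same chain rule therefore shows that $\mathcal S:H^{m,n}\to H^{n,m}$ is Lipschitz on bounded sets. This contains [P1, Theorem 1.3].

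## 4. The symmetry of the scattering data

Define
$$Js(k)=-\frac{k}{\bar k}\,\overline{s(-k)}.$$
This is an isometric involution of $L^2$ and of $L^{2,1}$, and it preserves $C_c^\infty(\mathbb C\setminus\{0\})$. The equation $Js=s$ says that $\sigma(k)=s(k)/k$ satisfies $\sigma(-k)=\overline{\sigma(k)}$.

**Lemma 7.** *If $v\in L^2$ and $\partial v$ is real, then $s=\mathcal Sv$ satisfies $Js=s$.*

*Proof.* The hypothesis says that the vector field $(\operatorname{Re}v,\operatorname{Im}v)$ is curl-free. Gradients of real test functions are dense among curl-free $L^2$ fields. So we may assume that $v\in C_c^\infty$.

The functions $\Phi_1=e^{kz}\mu_1$ and $\Phi_2=\overline{e^{kz}\mu_2}$ satisfy $\bar\partial\Phi_1=v\Phi_2$ and $\partial\Phi_2=\bar v\Phi_1$. Since $\partial v$ is real, their sum $\Phi$ satisfies
$$\partial\bar\partial\Phi=V\Phi,\qquad V=\partial v+|v|^2.\tag{9}$$
By (7), as $z\to\infty$,
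$$\Phi=e^{kz}\big(1+O(|z|^{-1})\big),\qquad\bar\partial\Phi=e^{\bar k\bar z}\big(\bar k\,s(k)/\bar z+O(|z|^{-2})\big).\tag{10}$$

Since $V$ is real, $\chi=\overline{\Phi(\cdot,-k)}$ also solves (9). Hence $\partial(\chi\,\bar\partial\Phi)=\bar\partial(\Phi\,\partial\chi)$. By (10),
$$\chi\,\bar\partial\Phi=\bar k\,s(k)/\bar z+O(|z|^{-2}),\qquad \Phi\,\partial\chi=-k\,\overline{s(-k)}/z+O(|z|^{-2}).$$
Green's formula on large discs now gives $\pi\bar k\,s(k)=-\pi k\,\overline{s(-k)}$. ∎

## 5. Compactly supported scattering data

**Proposition 8.** *Let $s\in C_c^\infty(\mathbb C\setminus\{0\})$ satisfy $Js=s$, and put $v(t)=\mathcal S(\omega_ts)$. Then $\partial v$ is real, and $q=4(\partial v+|v|^2)$ is a smooth solution of (NV).*

*Proof.* Put $\theta=kz-tk^3$, which is odd in $k$. Let $\nu_j=\mu_j[\omega_ts](k,z)$ and $m=\nu_1+\nu_2$. Then
$$\bar\partial_km=e^{\bar\theta-\theta}s\,\bar m.$$
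Apply Lemma 4 with variable $k$ and parameters $(z,t)$. It shows that $m$ is smooth and that, for large $k$,
$$m=1+\frac{a_1(z,t)}k+\frac{a_2(z,t)}{k^2}+\cdots,$$
with each $a_j$ smooth and bounded. The function $\psi=e^\theta m$ satisfies
$$\bar\partial_k\psi=s(k)\,\bar\psi.\tag{11}$$

The coefficient in (11) does not depend on $(z,t)$. Let $D$ be a differential operator in $(\operatorname{Re}z,\operatorname{Im}z,t)$ with real coefficients independent of $k$. Then $D\psi$ also solves (11), so $e^{-\theta}D\psi$ solves the same equation as $m$. Lemma 2 gives
$$e^{-\theta}D\psi=O(|k|^{-1})\ \text{ as }k\to\infty\quad\Longrightarrow\quad D\psi=0.\tag{12}$$

**Step 1: the first coefficient.** Put $V=\bar\partial a_1$ and $W=\partial a_1$. We claim that
$$V=\overline{\partial v}+|v|^2,\qquad W=\Pi V.\tag{13}$$
With $z$ and $k$ interchanged, (7) and (8) give $\nu_2=\bar v/k+O(|k|^{-2})$ and $\bar\partial\nu_1=v\nu_2$. Thus $a_1=\bar v+b$, where $b$ is the coefficient of $1/k$ in $\nu_1$, and $\bar\partial b=|v|^2$. This gives the formula for $V$.

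By Proposition 6, $v(t)\in H^1$, so $|v|^2\in L^{4/3}\cap L^2$. By Lemma 4, $b$ is bounded. The entire function $b-P|v|^2\in L^\infty+L^4$ is therefore constant in $z$. Hence $W=\partial\bar v+\Pi|v|^2=\Pi V$. In particular, $W(\cdot,t)\in L^2$.

**Step 2: $V$ is real.** Let $f,g$ be smooth solutions of (11), and put $H(k)=f(k)g(-k)$. With $\sigma=s/k$,
$$k^{-1}\bar\partial_kH=\sigma(k)\,\overline{f(k)}\,g(-k)+\sigma(-k)\,f(k)\,\overline{g(-k)}.$$
This is real, because $Js=s$. If $H=H(\infty)+O(|k|^{-1})$, then (4) gives
$$H(0)-H(\infty)=-\frac1\pi\int k^{-1}\bar\partial_kH\,dk\in\mathbb R.$$

Write $\psi_0=\psi|_{k=0}$. Taking $f=g=\psi$ shows that $\psi_0^2-1$ is real. Near any point where $\psi_0\neq0$, the function $\psi_0$ is therefore either real or purely imaginary. So $\psi_0\,\partial\bar\partial\psi_0$ is real everywhere.

Now take $f=\partial\bar\partial\psi$ and $g=\psi$. Since
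$$e^{-\theta}\partial\bar\partial\psi=(\partial+k)\bar\partial m=V+O(|k|^{-1}),\tag{14}$$
we find that $\psi_0\,\partial\bar\partial\psi_0-V$ is real. Thus $V$ is real. By (13), $\partial v$ is real and $q=4V$.

**Step 3: two linear equations for $\psi$.** Define
$$L=\partial\bar\partial-V,\qquad A=\partial^3-3W\partial,\qquad\bar A=\bar\partial^3-3\overline W\,\bar\partial,\qquad B=\partial_t+A+\bar A.$$
Both $L$ and $B$ are real operators. By (12) and (14), $L\psi=0$.

The coefficient of $1/k$ in $e^{-\theta}L\psi=0$ gives $\partial\bar\partial a_1+\bar\partial a_2=a_1\bar\partial a_1$. In other words,
$$\eta=W+a_2-\tfrac12a_1^2$$
is entire in $z$. It lies in $L^2+L^\infty$, so $\partial\eta=0$. Consequently,
$$\begin{aligned}e^{-\theta}B\psi&=\big(\partial_t+\partial^3+3k\partial^2+3k^2\partial+\bar\partial^3-3W(\partial+k)-3\overline W\,\bar\partial\big)m\\&=3k(\partial a_1-W)+3(\partial^2a_1+\partial a_2-Wa_1)+O(|k|^{-1})\\&=3\,\partial\eta+O(|k|^{-1})=O(|k|^{-1}).\end{aligned}$$
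By (12), $B\psi=0$.

**Step 4: compatibility.** The Leibniz rule gives
$$[L,A]=\big(V_{zzz}+3V_{zz}\partial+3V_z\partial^2\big)-3\big(W_{z\bar z}+W_{\bar z}\partial+W_z\bar\partial\big)\partial-3WV_z.$$
Since $W_{\bar z}=V_z$ and $\partial\bar\partial=L+V$, this reduces to
$$[L,A]=V_{zzz}-3(VW)_z-3W_zL.$$
Add the complex conjugate identity and the identity $[L,\partial_t]=V_t$, and apply the result to $\psi$. Since $L\psi=B\psi=0$,
$$0=[L,B]\psi=\big(V_t+V_{zzz}+V_{\bar z\bar z\bar z}-3(VW)_z-3(V\overline W)_{\bar z}\big)\psi.$$
For fixed $(z,t)$, we have $\psi\ne0$ when $k$ is large. So the expression in parentheses vanishes. As $V=q/4$ and $W=\Pi q/4$, this is (NV). ∎

## 6. Proof of Theorem 1

Let $s=\mathcal S(u_0/2)$. By Proposition 6 and Lemma 7, $s\in L^{2,1}$ and $Js=s$. Choose $s_j\in C_c^\infty(\mathbb C\setminus\{0\})$ converging to $s$ in $L^{2,1}$. Replacing $s_j$ by $\frac12(s_j+Js_j)$, we may assume that $Js_j=s_j$.

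By Proposition 6, the map $(t,f)\mapsto2\mathcal S(\omega_tf)$ is continuous from $\mathbb R\times L^{2,1}$ to $H^1$. Hence $u\in C(\mathbb R;H^1)$, and $u_j(t)=2\mathcal S(\omega_ts_j)$ converges to $u(t)$ in $H^1$, locally uniformly in $t$.

Put $q_j=2\partial u_j+|u_j|^2$. Since $H^1\subset L^4$ and $\Pi$ is unitary, we have $q\in C(\mathbb R;L^2)$ and
$$q_j\to q\ \text{ in }L^2,\qquad q_j\,\Pi q_j\to q\,\Pi q\ \text{ in }L^1,$$
locally uniformly in $t$. By Proposition 8, each $\partial u_j$ is real and each $q_j$ solves (NV). Therefore $\partial u$ is real, and $q$ solves (NV) in the sense of distributions. Proposition 5 gives $u(0)=u_0$.

Finally, suppose that $u_0\in H^n$ for all $n$. Proposition 6 gives $u\in C(\mathbb R;H^n)$ for all $n$, so the same holds for $q$. The equation then gives $q\in C^\infty(\mathbb R;H^n)$ for all $n$. Thus $q$ is a smooth classical solution. ∎

## 7. The question of Lassas, Mueller, Siltanen and Stahel

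A potential of *conductivity type*, as defined in [P1], is $q_0=e^{-\phi}\Delta e^\phi$ with $\phi\in C_c^\infty$ real. Putting $u_0=2\bar\partial\phi$, these are exactly the functions $2\partial u_0+|u_0|^2$ with $u_0\in C_c^\infty$ and $\partial u_0$ real.

The Schrödinger scattering transform of such a potential is
$$\mathcal Tq_0(k)=\int e^{i\bar k\bar z}q_0(z)\,\Psi(z,k)\,dz.$$
Here $\Psi$ is the solution of $\Delta\Psi=q_0\Psi$ with $e^{-ikz}\Psi\to1$ as $z\to\infty$. This definition presupposes that $\Psi$ is unique, which is due to Nachman [N, Theorem 3]. The inverse transform is
$$\mathcal Q\mathbf t(z)=\frac i{\pi^2}\,\bar\partial_z\int\frac{\mathbf t(k)}{\bar k}\,e_{ik}(z)\,\overline{n(z,k)}\,dk,$$
where $\bar\partial_kn=\dfrac{\mathbf t(k)}{4\pi\bar k}\,e_{ik}\,\bar n$ and $n\to1$ as $k\to\infty$.

The following solution formula was proposed by Boiti, Leon, Manna and Pempinelli [BLMP] and studied in [LMSS]. The sign of the exponent is the one used in the proof in [P1, §7].

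**Corollary 9** ([P1, Theorem 1.7]). *If $q_0$ is of conductivity type, then $\mathcal Q\big(e^{-it(k^3+\bar k^3)}\mathcal Tq_0\big)$ equals the classical solution $q(t)$ of Theorem 1.*

*Proof.* Let $v=u_0/2$ and $s=\mathcal Sv$. By (9) and (10), $\Psi(z,k)=\Phi(z,ik)$. The same formulas and Green's formula give
$$\int e^{-\bar k\bar z}q_0\Phi\,dz=4\int\partial\big(e^{-\bar k\bar z}\,\bar\partial\Phi\big)\,dz=4\pi\bar k\,s(k).$$
Therefore
$$\mathbf t(k):=e^{-it(k^3+\bar k^3)}\mathcal Tq_0(k)=-4\pi i\bar k\,(\omega_ts)(ik).$$
It follows that $n(z,k)=\mu_+[\omega_ts](ik,z)$. A change of variable gives $\mathcal Q\mathbf t=4\bar\partial a_1[\omega_ts]$, where
$$a_1[f](z)=\hat f(z)+\frac1\pi\int e_k(z)f(k)\,\overline{\big(\mu_+[f](k,z)-1\big)}\,dk.$$
The last integral has $L^4_z$ norm at most $\|f\|_{4/3}\|\mu_+[f]-1\|_X$. Since $L^{2,1}\subset L^{4/3}$, the map $f\mapsto a_1[f]$ is continuous from $L^{2,1}$ to $L^2+L^4$.

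For the approximants $s_j$ of §6, Lemma 4 and Steps 1–2 of §5 give $4\bar\partial a_1[\omega_ts_j]=q_j(t)$. Letting $j\to\infty$ yields $\mathcal Q\mathbf t=q(t)$. ∎
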